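\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}[theoremA]{Corollary}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Harm}{\mathcal{H}^1_f(\Sigma)}

\begin{document}

\title[Index of $f$-minimal hypersurfaces via tangential variations]
{Index and first Betti number of $f$-minimal hypersurfaces via tangential variations}
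\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Impera, Rimoldi and Savo on compact $f$-minimal hypersurfaces of Euclidean space with a uniformly convex weight. The theorem bounds the Morse index from below in terms of the first Betti number and the number of small eigenvalues of the weighted Laplacian. Our only geometric input is the second variation formula, applied also to tangential fields, for which the second variation is zero. The Bochner--Weitzenb\"ock formula, the Gauss and Codazzi equations and the weighted Hodge decomposition are not used. The estimates for self-shrinkers and for complete non-compact hypersurfaces follow from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic definitions}
Let $x:\Sigma^m\to\R^{m+1}$ be a connected immersed hypersurface without boundary, with unit normal field $N$. We write $D$ for the Euclidean derivative, $\nabla$ for the connection of $\Sigma$, and $A=-DN$ for the shape operator. A weight $f\in C^\infty(\R^{m+1})$ turns the Riemannian measure $dv$ of $\Sigma$ into $dv_f=e^{-f}dv$ and defines the \emph{$f$-volume}
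\[
\vol_f(x)=\int_\Sigma dv_f .
\]
The hypersurface is \emph{$f$-minimal} if the first variation of $\vol_f$ vanishes for every compactly supported variation of $x$. This is equivalent to $\tr A+\scal{Df}{N}=0$. If $\Sigma$ is not compact, volumes are computed on a relatively compact open set containing the support of the variation.

The second variation of an $f$-minimal hypersurface in the direction $uN$ is
\[
Q_f(u)=\int_\Sigma\Big(\abs{\nabla u}^2-\big(\abs A^2+\Hess f(N,N)\big)u^2\Big)\,dv_f .
\]
Here and below $\Hess f$ is the Euclidean Hessian, which is the Bakry--\'Emery Ricci tensor of the ambient space. The \emph{$f$-index} $\Ind_f(\Sigma)$ is the supremum of the dimensions of the subspaces of $C_0^\infty(\Sigma)$ on which $Q_f$ is negative definite.

We identify tangent fields with $1$-forms, and write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(dv_f)$. The formal adjoint of $d$ on functions is $\delta_f\xi=-\operatorname{div}\xi+\scal{Df}{\xi}$. The weighted Laplacian is $\Delta_f=\delta_fd$, and the Jacobi operator is $L_f=\Delta_f-\abs A^2-\Hess f(N,N)$. Finally, $N_{\Delta_f}(a)$ is the number of eigenvalues of $\Delta_f$ in $(0,a)$, counted with multiplicity. In the non-compact case, eigenfunctions $u$ are required to satisfy $\norm u+\norm{du}<\infty$.

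\subsection{Self-shrinkers}
For $f=\abs x^2/2$, the $f$-minimal hypersurfaces are the \emph{self-shrinkers}, which model singularities of the mean curvature flow. In this case $\Hess f$ is the Euclidean metric. We shall use two known facts about them, neither of which enters the proof of Theorem \ref{main}. First, in our normalization,
\begin{equation}\label{translations}
L_f\scal{V}{N}=-\scal VN\qquad\text{for all }V\in\R^{m+1};
\end{equation}
see T. Colding and W. Minicozzi \cite[Theorem 5.2]{CM}. Second, a complete properly immersed self-shrinker has volume $O(r^m)$ in the Euclidean ball of radius $r$ about the origin; this is due to Q. Ding and Y. L. Xin \cite{DX}.

\subsection{Results and method}
A. Ros \cite{Ros} used harmonic $1$-forms to bound the index of minimal surfaces in flat three-manifolds from below. A. Savo \cite{Sav} found test-functions that work in every dimension and applied them in the round sphere. L. Ambrozio, A. Carlotto and B. Sharp \cite{ACS} then extended the method to many other ambient spaces. For recent refinements in unweighted Euclidean space, see \cite{CG,Li}.

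The five statements of this subsection are due to D. Impera, M. Rimoldi and A. Savo \cite{IRS}. Our purpose is to simplify the proof of the first one, which is their main theorem.

\begin{theoremA}\label{main}
Let $\Sigma^m$ be a compact $f$-minimal hypersurface of $\R^{m+1}$, where $\Hess f\geq\mu>0$. Then
\[
\Ind_f(\Sigma)\geq\frac{2}{m(m+1)}\Big(N_{\Delta_f}(2\mu)+b_1(\Sigma)\Big).
\]
\end{theoremA}

\begin{corollaryA}\label{shrinker}
Every compact self-shrinker satisfies
\[
\Ind_f(\Sigma)\geq\frac{2}{m(m+1)}\,b_1(\Sigma)+m+1 .
\]
\end{corollaryA}

The proof in \cite{IRS} computes $L_f$ on each of Savo's test-functions and averages over pairs of parallel fields. The shortest earlier argument that we know is that of Impera and Rimoldi \cite[Section 2]{IR}, which follows \cite{ACS} and is written for the term $b_1(\Sigma)$. It treats the test-functions as the coordinates of $N\wedge\xi$, where $\xi$ is a tangent field, and sums $Q_f$ over them. Both proofs rely on the weighted Bochner--Weitzenb\"ock formula, on the Gauss equation to compute the Bakry--\'Emery tensor of $\Sigma$, and on the weighted Hodge theorem \cite{Bue}.

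We keep the test-functions and the dimension count of these papers, and dispense with those three ingredients. The observation is that the deformation $x+t\xi$ is a reparametrization to first order, so its second variation is zero. When this zero is added to the second variations given by the coordinates of $N\wedge\xi$, the shape operator cancels pointwise, and the derivatives of $\xi$ combine into $\abs{d\xi}^2+(\delta_f\xi)^2$. Thus the formula that produces $Q_f$ already contains all the geometry that is needed, and no curvature tensor of $\Sigma$ appears. The fields $\xi$ accounting for both terms in Theorem \ref{main} then come from one scalar Poisson equation.

The second variation formula for arbitrary fields is classical; see \cite[\S 9]{Sim} for $f=0$. A link between volume variations and Bochner's formula is also known: C. Lin \cite{Lin} derives that formula from the variation of volume along gradient flows.

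\smallskip
For non-compact hypersurfaces, the role of cohomology is played by the space $\Harm$ of smooth $1$-forms with $d\xi=0$, $\delta_f\xi=0$ and $\norm\xi<\infty$.

\begin{theoremA}\label{complete}
Let $\Sigma^m$ be a complete $f$-minimal hypersurface of $\R^{m+1}$, where $\Hess f\geq\mu>0$. Then
\[
\Ind_f(\Sigma)\geq\frac{2}{m(m+1)}\Big(N_{\Delta_f}(2\mu)+\dim\Harm\Big).
\]
If $\Sigma$ is a properly immersed self-shrinker other than a straight line, the inequality holds with $m+1$ in place of $N_{\Delta_f}(2\mu)$.
\end{theoremA}

\begin{theoremA}\label{genus}
On an orientable Riemannian surface $\Sigma$ of genus $g$ one has $\dim\Harm\geq2g$, for every smooth weight $f$.
\end{theoremA}

Taking $m=2$ and combining the last two theorems gives the following.

\begin{corollaryA}
If $\Hess f\geq\mu>0$, a complete $f$-minimal surface of genus $g$ in $\R^3$ has index at least $2g/3$. If it is a properly immersed self-shrinker, its index is at least $2g/3+1$.
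\end{corollaryA}

The proof of Theorem \ref{main} consists of Subsection \ref{proofA} and Section \ref{proofcomp}. The non-compact case is treated in Section \ref{noncompact}.

\section{A comparison theorem and the compact case}

\subsection{The comparison theorem}
Set
\[
n=\binom{m+1}{2},\qquad \En(\xi)=\norm{d\xi}^2+\norm{\delta_f\xi}^2 .
\]
For $s\in\R$, let $I(s)$ be the index of the quadratic form $Q_f(u)-s\norm u^2$ on $C_0^\infty(\Sigma)$. Thus $I(0)=\Ind_f(\Sigma)$. If $\Sigma$ is compact, $I(s)$ is the number of eigenvalues of $L_f$ smaller than $s$.

\begin{theorem}\label{comparison}
Let $\Sigma$ be $f$-minimal, with $\Hess f\geq\mu$. Let $E$ be a vector space of smooth compactly supported tangent fields such that
\[
\En(\xi)<(2\mu+s)\norm\xi^2\qquad\text{for all }\xi\in E\setminus\{0\}.
\]
Then $\dim E\leq n\,I(s)$.
\end{theorem}

We postpone the proof to Section \ref{proofcomp} and first draw the consequences.

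\subsection{Proof of Theorem \ref{main}}\label{proofA}
Let $W$ be the span of the eigenfunctions of $\Delta_f$ with eigenvalue in $(0,2\mu)$, and put
\[
E=\{\xi:\ d\xi=0,\ \delta_f\xi\in W\}.
\]
The map $\xi\mapsto([\xi],\delta_f\xi)$ sends $E$ onto $H^1_{dR}(\Sigma)\oplus W$. Indeed, let $\eta$ be a closed form and let $w\in W$. The function $w-\delta_f\eta$ has zero weighted mean, so it equals $\Delta_fh$ for some smooth $h$. Then $\xi=\eta+dh$ is sent to $([\eta],w)$. Hence
\[
\dim E\geq b_1(\Sigma)+N_{\Delta_f}(2\mu).
\]
Now let $\xi\in E\setminus\{0\}$ and $w=\delta_f\xi$. If $w\neq0$, then
\begin{equation}\label{CS}
\norm w^2=(\xi,dw)\leq\norm\xi\,\norm{dw}<\sqrt{2\mu}\,\norm\xi\,\norm w .
\end{equation}
So $\En(\xi)=\norm w^2<2\mu\norm\xi^2$, and this also holds when $w=0$. Theorem \ref{comparison} with $s=0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{shrinker}}
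Taking $w=0$ in the construction above shows that $\dim\Harm\geq b_1(\Sigma)$. By Theorem \ref{comparison} with $E=\Harm$, $\mu=1$ and $s=-1$, the operator $L_f$ has at least $b_1(\Sigma)/n$ eigenvalues smaller than $-1$. If $V\neq0$, the function $\scal VN$ is non-zero at a maximum point of $\scal Vx$. So, by \eqref{translations}, $-1$ is itself an eigenvalue of multiplicity at least $m+1$. \qed

\begin{remark}
Theorem \ref{comparison} also contains the eigenvalue comparison of \cite[Theorem 2.2]{IRS}. Let $\Sigma$ be compact, let $j=n(k-1)+1$, and let $E$ be spanned by the first $j$ eigenforms of $\Delta_f^{[1]}$, the operator on $1$-forms associated with $\En$. We get $I(s)\geq k$ whenever $2\mu+s>\lambda_j(\Delta_f^{[1]})$. This means that $\lambda_k(L_f)\leq\lambda_j(\Delta_f^{[1]})-2\mu$.
\end{remark}

\section{Proof of Theorem \ref{comparison}}\label{proofcomp}

\subsection{Tangential variations}
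We first recall how the second variation is computed. Let $X:\Sigma\to\R^{m+1}$ be smooth and compactly supported. Split its derivative into tangential and normal parts:
\[
D_YX=BY+\scal bY N,\qquad Y\in T\Sigma .
\]
In an orthonormal frame, $x+tX$ induces the metric $(\mathrm{Id}+tB)^T(\mathrm{Id}+tB)+t^2bb^T$. Its weighted volume element is therefore $e^{\rho(t)}dv_f$, where
\begin{align*}
\rho(t)&=\log\det(\mathrm{Id}+tB)+\tfrac{t^2}{2}\abs b^2-f(x+tX)+f(x)+O(t^3)\\
&=t\big(\tr B-\scal{Df}X\big)+\tfrac{t^2}{2}\big(\abs b^2-\tr(B^2)-\Hess f(X,X)\big)+O(t^3).
\end{align*}
So the second derivative of $\vol_f(x+tX)$ at $t=0$ is
\begin{equation}\label{second}
\int_\Sigma\Big(\big(\tr B-\scal{Df}X\big)^2+\abs b^2-\tr(B^2)-\Hess f(X,X)\Big)\,dv_f .
\end{equation}
For $X=uN$ one has $B=-uA$ and $b=\nabla u$, and \eqref{second} is $Q_f(u)$. We now take $X$ tangent.

\begin{lemma}\label{tangential}
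Every smooth compactly supported tangent field $\xi$ on an $f$-minimal hypersurface satisfies
\[
\int_\Sigma\big(\abs{\nabla\xi}^2-\abs{A\xi}^2\big)\,dv_f=\En(\xi)-\int_\Sigma\Hess f(\xi,\xi)\,dv_f .
\]
\end{lemma}

\begin{proof}
For $X=\xi$ we have $B=\nabla\xi$ and $b=A\xi$. Moreover,
\[
\tr B-\scal{Df}\xi=-\delta_f\xi,\qquad
\abs{d\xi}^2=\sum_{i<j}(B_{ij}-B_{ji})^2=\abs{\nabla\xi}^2-\tr(B^2).
\]
So the lemma says exactly that \eqref{second} vanishes for $X=\xi$.

Let $\varphi_t$ be the flow of $\xi$. By Taylor's formula, $x\circ\varphi_t=x+t\xi+t^2R_t$, where $R_t$ is smooth in all variables and is supported in the support of $\xi$. Put $F(t,r)=\vol_f(x+t\xi+rR_t)$. Reparametrization does not change the $f$-volume, so $F(t,t^2)$ is constant. Differentiating twice gives
\[
\partial_t^2F(0,0)+2\,\partial_rF(0,0)=0 .
\]
The first term is \eqref{second}. The second is a first variation, which vanishes because $\Sigma$ is $f$-minimal.
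\end{proof}

\subsection{The test-functions}
Following \cite{Sav,ACS}, let $u_1^\xi,\dots,u_n^\xi$ be the coordinates of $N\wedge\xi$ in a fixed orthonormal basis of $\Lambda^2\R^{m+1}$. They depend linearly on $\xi$, and $\sum_\alpha(u_\alpha^\xi)^2=\abs\xi^2$. For an orthonormal tangent frame $(e_i)$,
\[
D_{e_i}(N\wedge\xi)=N\wedge\nabla_{e_i}\xi-Ae_i\wedge\xi .
\]
The two terms are orthogonal, and $\abs{Ae_i\wedge\xi}^2=\abs{Ae_i}^2\abs\xi^2-\scal{e_i}{A\xi}^2$. Therefore
\[
\sum_\alpha\abs{\nabla u_\alpha^\xi}^2=\abs{\nabla\xi}^2+\abs A^2\abs\xi^2-\abs{A\xi}^2 .
\]
Using Lemma \ref{tangential} and $\Hess f\geq\mu$, we obtain
\begin{equation}\label{trace}
\sum_\alpha Q_f(u_\alpha^\xi)
=\int_\Sigma\Big(\abs{\nabla\xi}^2-\abs{A\xi}^2-\Hess f(N,N)\abs\xi^2\Big)\,dv_f
\leq\En(\xi)-2\mu\norm\xi^2 .
\end{equation}

\subsection{End of the proof}
We may assume that $I(s)$ is finite. Let $q$ be the symmetric bilinear form with $q(u,u)=Q_f(u)-s\norm u^2$. Choose $Z\subset C_0^\infty(\Sigma)$ of dimension $I(s)$ on which $q$ is negative definite. By maximality, $q(u,u)\geq0$ for every $u\in C_0^\infty(\Sigma)$ that is $q$-orthogonal to $Z$.

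Requiring all the $u_\alpha^\xi$ to be $q$-orthogonal to $Z$ imposes $n\,I(s)$ linear conditions on $\xi$. If $\dim E>n\,I(s)$, some non-zero $\xi\in E$ satisfies them. Then \eqref{trace} gives
\[
0\leq\sum_\alpha q(u^\xi_\alpha,u^\xi_\alpha)\leq\En(\xi)-(2\mu+s)\norm\xi^2<0,
\]
a contradiction. \qed

\section{The non-compact case}\label{noncompact}

\subsection{Proof of Theorem \ref{complete}}
By completeness there are $\phi_j\in C_0^\infty(\Sigma)$ with $0\leq\phi_j\leq1$, $\phi_j\to1$ pointwise and $\sup\abs{d\phi_j}\to0$. Replacing $u$ by $\phi_ju$ and passing to the limit shows that $(\xi,du)=(\delta_f\xi,u)$ whenever $\xi$, $\delta_f\xi$, $u$ and $du$ all have finite norm.

As before, let $W$ be the algebraic span of the eigenfunctions with eigenvalue in $(0,2\mu)$. If $u,u'$ are eigenfunctions with eigenvalues $\lambda,\lambda'$, then $(du,du')=\lambda(u,u')=\lambda'(u,u')$. Hence $\norm{dw}^2<2\mu\norm w^2$ for all non-zero $w\in W$. Put
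\[
E=\{\xi:\ \norm\xi<\infty,\ d\xi=0,\ \delta_f\xi\in W\}.
\]
The map $\delta_f:E\to W$ has kernel $\Harm$, and it is onto because $\delta_f(du/\lambda)=u$. Thus $\dim E=N_{\Delta_f}(2\mu)+\dim\Harm$. By \eqref{CS}, the form $\En(\xi)-2\mu\norm\xi^2$ is negative definite on $E$.

Fix a finite-dimensional subspace $E'\subset E$. For $\xi\in E'$ we have, in $L^2(dv_f)$,
\[
\phi_j\xi\to\xi,\qquad d(\phi_j\xi)=d\phi_j\wedge\xi\to0,\qquad
\delta_f(\phi_j\xi)=\phi_j\delta_f\xi-\scal{d\phi_j}{\xi}\to\delta_f\xi .
\]
So for $j$ large the form $\xi\mapsto\En(\phi_j\xi)-2\mu\norm{\phi_j\xi}^2$ is negative definite on $E'$. In particular $\dim(\phi_jE')=\dim E'$, and Theorem \ref{comparison} applied to $\phi_jE'$ gives $\dim E'\leq n\Ind_f(\Sigma)$. Since $E'$ is arbitrary, the first assertion follows.

Now let $\Sigma$ be a properly immersed self-shrinker. The $f$-minimal equation reads $\Delta_fx=x$. The coordinate functions and their differentials have finite norm by the volume bound of \cite{DX}. Unless $\Sigma$ is a hyperplane, these functions are linearly independent, so $N_{\Delta_f}(2)\geq m+1$.

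It remains to consider a hyperplane of dimension $m\geq2$. Lemma \ref{tangential} with $A=0$ gives $\norm{\phi_j\xi}^2\leq\En(\phi_j\xi)\to0$ for $\xi\in\Harm$, so $\Harm=0$. Also $Q_f(\phi_j)<0$ for $j$ large. Hence $\Ind_f(\Sigma)\geq1\geq2/m$, as required. \qed

\subsection{Proof of Theorem \ref{genus}}
As in \cite{IRS}, we use the classical projection method for Riemann surfaces (see \cite{FK}). Let $k\leq g$ be a finite integer, and take the two standard curves on each of $k$ disjoint handles of $\Sigma$. Their Poincar\'e duals are compactly supported closed forms $\eta_1,\dots,\eta_{2k}$ whose intersection matrix $\big(\int_\Sigma\eta_i\wedge\eta_j\big)$ is invertible.

Let $\omega_i$ be the projection of $\eta_i$ onto the orthogonal complement of $dC_0^\infty(\Sigma)$ in $L^2(dv_f)$. Then $\delta_f\omega_i=0$ weakly. Since $\omega_i$ is a limit of forms $\eta_i+dh$ with $h\in C_0^\infty(\Sigma)$, it is also weakly closed. By elliptic regularity, $\omega_i\in\Harm$.

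Stokes' theorem gives $\int_\Sigma dh\wedge\eta_j=0$. As $\eta_j$ has compact support, we can pass to the limit and obtain
\[
\int_\Sigma\omega_i\wedge\eta_j=\int_\Sigma\eta_i\wedge\eta_j .
\]
Hence $\omega_1,\dots,\omega_{2k}$ are linearly independent. \qed

\end{document}
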